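\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\DSH{\mathcal D}
\def\eps{\varepsilon}
\def\db{\bar\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\title{The speed of mixing of generic birational maps of $\P^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Th\'elin and Vigny showed that the Green measure of a generic birational map of $\P^k$ is exponentially mixing of all orders. We improve the exponent for all these maps and make it independent of the order. In dimension $2$, with no further hypothesis, $C^\alpha$ observables mix to all orders at the speed $d^{-\alpha n/2+o(n)}$ for $0<\alpha\le2$, and the factor $\alpha/2$ is best possible. In higher dimension we get the speed $\min(d,\delta)^{-\alpha n/2+o(n)}$ under a moment condition which holds for H\'enon--Sibony maps. Here $d$ and $\delta$ are the degrees of the map and of its inverse.
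\end{abstract}

\maketitle

\noindent\textbf{Mathematics Subject Classification (2020): 37A25, 37F80, 32U40}

\section{Introduction}

Let $f$ be a map preserving a probability measure $\mu$ and let $\mathcal B$ be a normed space of bounded observables. The dependence between the random variables $\varphi\circ f^n$, $\varphi\in\mathcal B$, is measured by their multiple correlations. We call $\kappa>0$ a \emph{mixing exponent} for $\mathcal B$ if, for every $p\ge1$, there is a constant $C_p$ such that
\begin{equation}\label{mix}
\Big|\Big\langle\mu,\prod_{j=0}^p\varphi^j\circ f^{n_j}\Big\rangle-\prod_{j=0}^p\langle\mu,\varphi^j\rangle\Big|
\le C_p\,e^{-\kappa\min_j(n_{j+1}-n_j)}\prod_{j=0}^p\|\varphi^j\|_{\mathcal B}
\end{equation}
for all $\varphi^j\in\mathcal B$ and all $0=n_0\le\dots\le n_p$. Note that $\kappa$ may not depend on $p$.

This article is about the best value of $\kappa$ for the following maps. Let $f$ be a birational map of $\P^k$. Denote by $d,\delta\ge2$ the algebraic degrees of $f$ and $f^{-1}$, and by $I^+$, $I^-$ their indeterminacy sets. Write $d^{-1}f^*\omega=\omega+dd^cu^+$ and $\delta^{-1}f_*\omega=\omega+dd^cu^-$, where $\omega$ is the Fubini--Study form and $u^\pm\le0$. As in \cite{DV10,DV24}, $f$ is a \emph{generic birational map} if, for some $1\le s\le k-1$, we have $\dim I^+=k-s-1$ and $\dim I^-=s-1$, if
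\begin{equation}\tag{$\star$}\label{AS}
f^n(I^-)\cap I^+=f^{-n}(I^+)\cap I^-=\varnothing\qquad(n\ge0),
\end{equation}
and if both series
\[
\sum_{n\ge0}d^{-sn}\int_{f^n(I^-)}u^+f^*\omega^{s-1},\qquad
\sum_{n\ge0}\delta^{-(k-s)n}\int_{f^{-n}(I^+)}u^-f_*\omega^{k-s-1}
\]
converge. For $k=2$ this is the condition of Bedford and Diller \cite{BD}. Such a map has a Green measure $\mu$, of maximal entropy. We put
\[
D:=d^s=\delta^{k-s},\qquad h:=\log D,\qquad m:=\max(s,k-s).
\]
So $h$ is the entropy and $h/m=\log\min(d,\delta)$.

We consider the spaces $C^\alpha$, $0<\alpha\le2$, and the space $\DSH$ of bounded functions which are differences of quasi-plurisubharmonic (qpsh) functions outside a pluripolar set, with
\[
\|\varphi\|_{\DSH}:=\|\varphi\|_\infty+\inf\{\|R\| : R\text{ positive closed},\ \pm dd^c\varphi\le R\}.
\]
It contains, with continuous inclusions, $C^2$ and all the spaces $\mathrm{DSH}^\infty_a$ of \cite{DV24}.

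Our first result involves a scale of moment conditions $(E_q)$, $1\le q\le\infty$, on the logarithm of the distance to $I^\pm$. They are defined in \S\ref{background}. \emph{Every generic birational map satisfies $(E_1)$.} Condition $(E_\infty)$ holds as soon as
\begin{equation}\label{dioph}
\dist\big(f^n(I^-),I^+\big)\ge\exp(-e^{o(n)}),
\end{equation}
hence for H\'enon--Sibony maps and for the regular birational maps of \cite{DS05}.

\begin{theorem}[Exponential mixing of all orders]\label{thmA}
Let $f$ be a generic birational map of $\P^k$ satisfying $(E_q)$, and let $0<\alpha\le2$. Then every
\[
\kappa<\frac{h}{2m/\alpha+k/q}
\]
is a mixing exponent for $C^\alpha$, and every $\kappa<h/(m+k/q)$ is a mixing exponent for $\DSH$. In particular, under $(E_\infty)$, one can take any $\kappa<\frac\alpha2\log\min(d,\delta)$ for $C^\alpha$ and any $\kappa<\log\min(d,\delta)$ for $\DSH$.
\end{theorem}

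In the plane, the exponent given by $q=\infty$ holds for H\"older observables without any moment condition.

\begin{theorem}[Speed of mixing in dimension $2$]\label{thmB}
Let $f$ be a generic birational map of $\P^2$ and let $0<\alpha\le2$. Then every $\kappa<\frac\alpha2\log d$ is a mixing exponent for $C^\alpha$.
\end{theorem}

These exponents are optimal in the following sense.

\begin{proposition}\label{optimal}
\begin{enumerate}
\item For any generic birational map of $\P^k$, no $\kappa>\log\min(d,\delta)$ is a mixing exponent for $\DSH$.
\item There are an absolute constant $C$ and generic birational maps of $\P^2$, of arbitrarily large degree $d$, for which no $\kappa>\frac\alpha2\log d+C$ is a mixing exponent for $C^\alpha$, whatever $0<\alpha\le2$.
\end{enumerate}
In both cases \eqref{mix} already fails for $p=1$.
\end{proposition}

For generic birational maps, exponential mixing with $p=1$ is due to Vigny \cite{Vi}. De Th\'elin and Vigny \cite{DV24} then obtained \eqref{mix} for all $p$, with the exponent $(\alpha/2)^{p+1}h/2k$ for $C^\alpha$ and $h/2k$ for $\mathrm{DSH}_a^\infty$. Since $m\le k-1$, Theorem~\ref{thmA} with $q=1$ improves both statements for every map. For $k=2$ and $C^2$ observables, Theorem~\ref{thmB} replaces $d^{-n/4}$ by $d^{-n+o(n)}$.

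The results are new for H\'enon maps of $\C^2$ as well. There Dinh \cite{Di} obtained $d^{-n/2}$ for $C^2$ observables, and Bianchi and Dinh \cite{BiD} treated all orders with the exponent $(\alpha/2)^{p+1}\frac12\log d$. Plurisubharmonic observables, including unbounded ones which we do not consider, were studied by Wu \cite{Wu} and by Vergamini and Wu \cite{VW}. For automorphisms of compact K\"ahler manifolds, Vergamini \cite{Ve} records the question of whether the known rate can be replaced by its square. Theorem~\ref{thmA} answers the analogous question for H\'enon maps. On the qualitative side, Luo and Zhou \cite{LZ} recently showed that $\mu$ is Bernoulli.

For $k\ge3$ we do not know whether $(E_\infty)$ is needed to reach $\frac\alpha2\log\min(d,\delta)$ for H\"older observables. We do not treat the endpoint values of $\kappa$ either.

The arguments of \cite{Vi,DV24} cut the orbit at one intermediate time, with a quasi-potential of the diagonal, and apply the Stokes formula and the Cauchy--Schwarz inequality. The resulting bound is the \emph{sum} of a small term coming from the past and a small term coming from the future. Our aim is to get their \emph{product}. After the reductions of \S\ref{reduction}, we perturb the orbit in \S\ref{perturb} at several times by random automorphisms, which is the regularization of \cite{DS09}. We then integrate by parts both for $\db$ and for $\partial$. Theorem~\ref{thmA} is deduced in \S\ref{proofA}. In \S\ref{plane} we prove Theorem~\ref{thmB} by a different route, through the Hodge index theorem and a volume estimate. Proposition~\ref{optimal} is proved in \S\ref{examples}.

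\section{Background on generic birational maps of $\P^k$}\label{background}

We normalize $dd^c=\frac i\pi\partial\db$ and $\int\omega^k=1$. Constants $C$ depend on $f$ and on fixed parameters such as $p$, but not on $n$ or on the observables. We write $e^{o(n)}$ for a quantity bounded by $C_\eps e^{\eps n}$ for every $\eps>0$.

Put $x_i:=f^i(x)$ and $\omega_i:=(f^i)^*\omega$ for $i\in\mathbb Z$. Finitely many $\omega_i$ are always smooth closed semi-positive forms on a smooth projective model of $\P^k$ on which the corresponding $x_i$ are morphisms. The Stokes formula is applied on such models. To work \emph{at time $j$} means to take $x_j$ as the variable on $\P^k$. At time $j$, the mass of $\omega_i$ is $d^{i-j}$ if $i\ge j$ and $\delta^{j-i}$ if $i\le j$. We will often use B\'ezout's inequality: if positive closed $(1,1)$-currents $S_1,\dots,S_k$ on $\P^k$ are smooth on an open set $U$, then $\int_US_1\wedge\dots\wedge S_k\le\prod\|S_i\|$.

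Let
\[
g^\pm:=1+\log^+\frac1{\dist(\cdot,I^\pm)},\qquad
\mu_{a,b}:=D^{a-b}\,\omega_a^{k-s}\wedge\omega_b^s\quad(a\le b).
\]
By \L ojasiewicz's inequality, $g^\pm$ is comparable to $1+|u^\pm|$, and the first two derivatives of $f^{\pm1}$ are bounded by $e^{Cg^\pm}$. Note that $f^i_*\mu_{a,b}=\mu_{a-i,b-i}$. We need three facts from \cite[Chapter 3]{DV10}; see also \cite[\S2]{DV24}.
\begin{itemize}
\item[(F1)] Each $\mu_{a,b}$ is a probability measure.
\item[(F2)] $\mu_{a,b}\to\mu$ as $a\to-\infty$, $b\to+\infty$. The measure $\mu$ is invariant, integrates $u^\pm$ and gives no mass to pluripolar sets.
\item[(F3)] $\sup_{a\le0\le b}\int(g^++g^-)\,d\mu_{a,b}<\infty$.
\end{itemize}
To read (F3) in these references, recall that $D^{-b}\omega_b^s$ and $D^a\omega_a^{k-s}$ are more $H$-regular than the Green currents and converge to them in the Hartogs sense. Wedge products and super-potentials are continuous for this convergence. Hence $\int u^\pm d\mu_{a,b}$ has a finite limit along any sequence in which each index is constant or tends to infinity.

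For $1\le q<\infty$, we say that $f$ satisfies $(E_q)$ if
\begin{equation}\tag{$E_q$}
\int(g^++g^-)^q\,d\mu_{a,b}\le e^{o(b-a)}\qquad(a\le0\le b).
\end{equation}
Condition $(E_\infty)$ means that $(E_q)$ holds for all finite $q$. By (F3), $(E_1)$ always holds.

\begin{lemma}\label{shadow}
There is $C_0\ge1$ with the following property. Let $\tau:=\sum_{i=0}^bg^+(x_i)<\infty$ and $r\le e^{-C_0\tau}$. Let $\dist(y_0,x_0)\le r$ and $y_i=A_if(y_{i-1})$, where the automorphisms $A_i$ are within distance $r$ of the identity. Then
$\sum_{i=0}^b|g^+(y_i)-g^+(x_i)|\le\frac12$.
Moreover, for $i\le b$, the $1$-jets of $A_if\cdots A_1f$ at $y_0$ and of $f^i$ at $x_0$ are within distance $re^{C_0\tau}$. The same holds for $f^{-1}$ and $g^-$.
\end{lemma}

\begin{proof}
On the ball of center $x_i$ and radius $\frac12e^{-g^+(x_i)}$, the first two derivatives of $f$ and the Lipschitz constant of $g^+$ are at most $e^{Cg^+(x_i)}$. Since $b<\tau$, the chain rule and an induction on $i$ bound all the errors by $re^{C_1\tau}$, with $C_1$ depending only on $f$. Take $C_0$ large compared with $C_1$.
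\end{proof}

\begin{proposition}
Condition \eqref{dioph} implies $(E_\infty)$.
\end{proposition}

\begin{proof}
Let $N=b-a+1$. We have $g^+\le t_0=e^{o(N)}$ on $f^n(I^-)$ for $n\le N$. Put $t_1=C_0Nt_0+1$. Lemma~\ref{shadow}, applied to the orbits of the points of $I^-$, gives
\[
\min\big(g^-(x_i),g^+(x_j)\big)\le t_1\qquad(a\le i\le j\le b).
\]
So, for $t\ge t_1$, we have $\omega_a\le e^{CNt_1}\omega$ on $\{g^+>t\}$. This set is covered by $Cr^{-2(k-s-1)}$ balls of radius $r=e^{-t}$. By Lelong's inequality, each of them has mass at most $Cr^{2(k-s)}$ for $\omega^{k-s}\wedge D^{-b}\omega_b^s$. Hence $\mu_{a,b}\{g^+>t\}\le e^{CNt_1-2t}$. The same argument applies to $g^-$, and the $q$-th moments are $O((Nt_1)^q)$.
\end{proof}

\section{Test functions and reduction to finite time}\label{reduction}

Fix $p$. Let $n$ be the \emph{largest} of the gaps $n_{j+1}-n_j$ in \eqref{mix}. We may assume that $n$ is large. After a translation of time,
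\[
-pn\le n_0\le\dots\le n_l=0<n=n_{l+1}\le\dots\le n_p\le pn.
\]
For a probability measure $\nu$, put
\[
\Phi:=\prod_{j\le l}\varphi^j(x_{n_j}),\qquad\Psi:=\prod_{j>l}\varphi^j(x_{n_j}),\qquad
\Cov_\nu:=\nu(\Phi\Psi)-\nu(\Phi)\nu(\Psi).
\]
By induction on $p$, it is enough to prove that $|\Cov_\mu|\le Ce^{-\kappa n}$ when all the $\varphi^j$ have norm at most $1$.

In the case of $\DSH$ we may assume that the $\varphi^j$ are smooth. Indeed, convolution on the unitary group does not increase the norm and converges outside a pluripolar set. If $\varphi$ is smooth and $\|\varphi\|_\DSH\le1$, there is a smooth positive closed $R$ of bounded mass with $\pm dd^c\varphi\le R$. Then $d\varphi\wedge d^c\varphi\le\frac12dd^c\varphi^2+R$, and the right-hand side is positive, closed and of the same mass. This kind of bound goes back to \cite{DS06a}. By the Leibniz rule,
\begin{equation}\label{dom}
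\pm dd^c\Phi\le R^-,\quad d\Phi\wedge d^c\Phi\le R^-,\qquad
\pm dd^c\Psi\le R^+,\quad d\Psi\wedge d^c\Psi\le R^+,
\end{equation}
where $R^-=\sum_{j\le l}R^j(x_{n_j})$, $R^+=\sum_{j>l}R^j(x_{n_j})$, and each $R^j$ is a smooth positive closed form cohomologous to $C\omega$. If $\|\varphi^j\|_{C^2}\le1$, we can take $R^j=C\omega$.

H\"older observables are handled by Calder\'on's multilinear interpolation \cite{Ca}. Interpolating in all the variables at once is what keeps the exponent independent of $p$.

\begin{lemma}\label{interp}
Let $0<\theta<\alpha/2\le1$. A $(p+1)$-linear form of norm at most $4$ on $C^0$ and at most $\eta$ on $C^2$ has norm at most $C\eta^\theta$ on $C^\alpha$.
\end{lemma}

\begin{proof}
If $\|\varphi\|_{C^\alpha}\le1$, write $\varphi=\sum_{i\ge0}\varphi_i$ with $\|\varphi_i\|_\infty\le C2^{-i\alpha}$ and $\|\varphi_i\|_{C^2}\le C2^{i(2-\alpha)}$. The family $\varphi_z=\sum2^{2i(\theta-z)}\varphi_i$ is bounded in $C^0$ for $0\le\Re z\le1$ and in $C^2$ for $\Re z=1$, and $\varphi_\theta=\varphi$. Substitute these families in the form and apply the three lines theorem.
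\end{proof}

\begin{lemma}\label{finite}
Let $b=-a=(p+2k)n$. If the $\varphi^j$ are smooth and $\|\varphi^j\|_\DSH\le1$, then $|\Cov_\mu-\Cov_{\mu_{a,b}}|\le CD^{-n}$.
\end{lemma}

\begin{proof}
Let $H$ be $\Phi$, $\Psi$ or $\Phi\Psi$, and let first $a\le-pn$ and $b\ge pn$ be arbitrary. For $t\ge2$, let $v$ be a regularized maximum of $u^+$ and $-t$. Put $\omega'=\omega_b+dd^cv(x_b)\ge0$. The probability measure $\mu'=D^{a-b}\omega_a^{k-s}\wedge\omega'^s$ coincides with $\mu_{a,b+1}$ on $\{u^+(x_b)>1-t\}$. By (F3), $\|\mu'-\mu_{a,b+1}\|\le C/t$. On the other hand, the Stokes formula, \eqref{dom} and B\'ezout's inequality at the times $n_j$ give
\[
|\mu'(H)-\mu_{a,b}(H)|\le Ct\sum_jD^{a-b}\int\omega_a^{k-s}\wedge\omega_{n_j}\wedge\omega_b^{s-1}\le Ct\,d^{pn-b}.
\]
Optimizing in $t$, we get $|\mu_{a,b+1}(H)-\mu_{a,b}(H)|\le Cd^{(pn-b)/2}$. Similarly, $|\mu_{a-1,b}(H)-\mu_{a,b}(H)|\le C\delta^{(pn+a)/2}$. Since $H$ is bounded and continuous outside an algebraic set, $\mu_{a,b}(H)\to\mu(H)$ by (F2). Summing the two geometric series proves the lemma.
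\end{proof}

From now on $b=-a=(p+2k)n$.

\section{Preliminary estimates for a perturbed orbit}\label{perturb}

We view $\mathrm{Aut}(\P^k)$ as an open subset of the space $\P^M$ of matrices, with its Fubini--Study form $\varpi$. For $t$ large, let $\ell$ be a regularized maximum of $-t$ and of the $\varpi$-psh function $\log\big(\|A\wedge\mathrm{Id}\|/\|A\|\|\mathrm{Id}\|\big)$. Put
\[
\varpi':=\varpi+dd^c\ell\ge0,\qquad\rho:=\varpi'^M,\qquad\Xi:=\sum_{c=0}^{M-1}\varpi'^c\wedge\varpi^{M-1-c}.
\]
Then $\rho$ is a smooth probability measure supported within distance $Ce^{-t}$ of the identity, and
\begin{equation}\label{ell}
\sigma:=\rho-\varpi^M=dd^c\ell\wedge\Xi,\qquad|\ell|\le Ct,\qquad\int d\ell\wedge d^c\ell\wedge\Xi=-\int\ell\,\sigma\le Ct.
\end{equation}

Fix $N\ge4$ and times $0<i_1<\dots<i_N<n$. In this section $x_i$ denotes the perturbed orbit: $x_{i_j}=A_jf(x_{i_j-1})$, and $x_i=f(x_{i-1})$ at all other times. Let $W$ be a smooth projective model of $\P^k\times(\P^M)^N\ni(x_0,A_1,\dots,A_N)$ on which the $x_i$ and $f(x_i)$, $a\le i\le b$, are morphisms. A subscript $j$ on $\ell$, $\varpi$, $\rho$, $\sigma$, $\Xi$ indicates the variable $A_j$. On $W$, put
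\[
\Omega:=D^{a-b}\,\omega^{k-s}(x_a)\wedge\omega^s(x_b),\qquad\widetilde\mu:=\Omega\wedge\rho_1\wedge\dots\wedge\rho_N .
\]

Integrals on $W$ split in the following way. Put $y=f(x_{i_j-1})$ and $z=x_{i_j}$. We can choose independently the data $(x_0,A_1,\dots,A_{j-1})$ and $(z,A_{j+1},\dots,A_N)$, and then $A_j$ in the linear space $\{A_jy=z\}$. Integration over this space sends $\varpi^M$ and $\varpi^{M-1}$ to closed positive forms in $(y,z)$ which are invariant under the product of the two unitary groups. The first is cohomologous to the diagonal. So they are
\begin{equation}\label{split}
\sum_c\omega^c(y)\wedge\omega^{k-c}(z)\qquad\text{and}\qquad\sum_c\lambda_c\,\omega^c(y)\wedge\omega^{k-1-c}(z),\quad\lambda_c\ge0.
\end{equation}
In each use of \eqref{split}, only one value of $c$ contributes, for reasons of bidegree. For instance, $\rho$ is cohomologous to $\varpi^M$, so (F1) shows that $\widetilde\mu$ is a probability measure.

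In the rest of the section the $\varphi^j$ are smooth and $\|\varphi^j\|_\DSH\le1$. Thus \eqref{dom} holds on $W$. Constants may depend on $N$, but not on $t$ or on the $i_j$. For $J\subset\{1,\dots,N\}$, put
$\Pi_J:=\Omega\wedge\bigwedge_{j\in J}\varpi_j^{M-1}\wedge\bigwedge_{j\notin J}\varpi_j^M$.

\begin{lemma}\label{mass}
For all $j$, and for $j<j'$,
\begin{gather*}
\int R^-\wedge\Pi_{\{j\}}\le Cd^{-i_j},\qquad\int R^+\wedge\Pi_{\{j\}}\le C\delta^{i_j-n},\\
\int R^-\wedge R^+\wedge\Pi_{\{j,j'\}}\le Cd^{-i_j}\delta^{i_{j'}-n}.
\end{gather*}
\end{lemma}

\begin{proof}
We treat the last integral; the others are similar. All the forms are closed, so we can replace $R^-$ by $\omega(x_c)$ with $c\le0$, and $R^+$ by $\omega(x_{c'})$ with $c'\ge n$. By \eqref{split}, the integral is at most $CD^{a-b}$ times a product of $N+1$ intersection numbers for the unperturbed map. By B\'ezout's inequality, the first and the last satisfy
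\[
\int\omega_a^{k-s}\wedge\omega_c\wedge\omega_{i_1}^{s-1}\le D^{i_1-a}d^{c-i_1},\qquad
\int\omega_{i_N}^{k-s-1}\wedge\omega_{c'}\wedge\omega_b^s\le D^{b-i_N}\delta^{i_N-c'}.
\]
The others are of the form $\int\omega_i^{k-e}\wedge\omega_{i'}^e$, where $i<i'$ are consecutive perturbation times. Here $e=s-1$ before $i_j$, $e=s$ between $i_j$ and $i_{j'}$, and $e=s+1$ after $i_{j'}$. They are bounded by $(D/d)^{i'-i}$, $D^{i'-i}$ and $(D/\delta)^{i'-i}$ respectively. The result follows by multiplying.
\end{proof}

The next proposition is the key estimate. It does not use the energy condition.

\begin{proposition}\label{key}
We have $|\Cov_{\widetilde\mu}|\le C\eta$, where
\[
\eta:=\max\Big\{t\,d^{-i_{N-1}},\ t\,\delta^{i_2-n},\ \max_{j\le N-2}t^2d^{-i_j}\delta^{i_{j+2}-n}\Big\}.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: expansion.} Put $E:=\int\Phi\Psi\,\Omega\wedge\sigma_1\wedge\dots\wedge\sigma_N$ and
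\begin{align*}
\phi_j&:=\int\Phi\,\Omega\wedge\bigwedge_{c<j}\sigma_c\wedge\bigwedge_{c\ge j}\varpi_c^M&&(1\le j\le N+1),\\
\psi_j&:=\int\Psi\,\Omega\wedge\bigwedge_{c\le j}\varpi_c^M\wedge\bigwedge_{c>j}\sigma_c&&(0\le j\le N).
\end{align*}
Expand $\widetilde\mu(\Phi\Psi)$ using $\rho_j=\varpi_j^M+\sigma_j$, and let $J$ be the set of indices at which $\varpi^M$ is chosen. By \eqref{split}, the corresponding term splits at each element of $J$. The factor between two successive elements of $J$ contains no observable. If it contains some $\sigma_c$, it is the integral of an exact form and vanishes. Otherwise it is given by (F1). So only $J=\varnothing$ and the intervals $J=[j,j']$ contribute, and
\[
\widetilde\mu(\Phi\Psi)=E+\sum_{1\le j\le j'\le N}\phi_j\psi_{j'}.
\]
The same formula with $\Psi=1$, then with $\Phi=1$, gives $\widetilde\mu(\Phi)=\sum_{j=1}^{N+1}\phi_j$ and $\widetilde\mu(\Psi)=\sum_{j=0}^N\psi_j$. Hence
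\[
\Cov_{\widetilde\mu}=E-\sum_{j>j'}\phi_j\psi_{j'}.
\]
All the $\phi_j$ and $\psi_j$ are bounded by $2^N$. In $\phi_j$, move $dd^c$ from $\ell_{j-1}$ to $\Phi$. By \eqref{dom}, \eqref{ell} and Lemma~\ref{mass}, $|\phi_j|\le Ct\,d^{-i_{j-1}}$ for $j\ge2$. Likewise $|\psi_{j'}|\le Ct\,\delta^{i_{j'+1}-n}$ for $j'<N$. So $|\phi_j\psi_{j'}|\le C\eta$ whenever $j>j'$. It remains to bound $E$.

\smallskip
\textbf{Step 2: an integration by parts.} For a set of indices $J$, put $P_J:=\bigwedge_{j\in J}\db\partial\ell_j$. Let $J=\{j_1<\dots<j_r\}$, let $F,G$ be smooth homogeneous forms, and let $\Upsilon$ be a smooth $\db$-closed form. Put $\Lambda_c:=\partial\ell_{j_c}\wedge P_{J\setminus\{j_c\}}$ and $\Lambda_c':=\partial\ell_{j_c}\wedge\partial\ell_{j_{c+1}}\wedge P_{J\setminus\{j_c,j_{c+1}\}}$. Then $\db\Lambda_c=P_J$ and $\db\Lambda'_c=\Lambda_{c+1}-\Lambda_c$. Apply the Stokes formula with $P_J=\db\Lambda_1$. In the term containing $\db F$, write $\Lambda_1=\Lambda_r-\sum_c\db\Lambda'_c$ and apply it again. This gives
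\begin{multline}\label{ibp}
\int F\wedge G\wedge P_J\wedge\Upsilon=\pm\int\db F\wedge G\wedge\Lambda_r\wedge\Upsilon\pm\int F\wedge\db G\wedge\Lambda_1\wedge\Upsilon\\
+\sum_{c<r}\pm\int\db F\wedge\db G\wedge\Lambda'_c\wedge\Upsilon .
\end{multline}

Let $\Theta:=\Omega\wedge\bigwedge_j\Xi_j$. Up to a constant factor, $E=\int\Phi\Psi\,P_{\{1,\dots,N\}}\wedge\Theta$. We apply \eqref{ibp} to the set of odd indices. The forms $\Lambda_c$ and $\Lambda'_c$ are $\partial$-closed. So we can apply the conjugate of \eqref{ibp} to the set of even indices in each resulting term.

To describe the outcome, call a \emph{pattern} of a given parity one of the following:
\begin{itemize}
\item the last index of that parity, with $\Phi$ marked;
\item the first index of that parity, with $\Psi$ marked;
\item a pair $\{j,j+2\}$ of that parity, with $\Phi$ and $\Psi$ marked.
\end{itemize}
For a pattern $S$, let $R_S$ be $R^-$, $R^+$ or $R^-\wedge R^+$ accordingly. By Lemma~\ref{mass},
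\begin{equation}\label{pattern}
t^{|S|}\int R_S\wedge\Pi_S\le C\eta .
\end{equation}
Now $E$ is a combination, with bounded coefficients, of the integrals
\[
E_{S,S'}:=\int\Phi^\sharp\wedge\Psi^\sharp\wedge\bigwedge_{j\in S}\partial\ell_j\wedge\bigwedge_{j\in S'}\db\ell_j\wedge P_{(S\cup S')^c}\wedge\Theta,
\]
where $S$ is an odd pattern and $S'$ an even one. The symbol $\sharp$ means that $\db$ is applied to the functions marked by $S$, and $\partial$ to those marked by $S'$.

\smallskip
\textbf{Step 3: Cauchy--Schwarz.} Expand $P_{(S\cup S')^c}$ using $dd^c\ell=\varpi'-\varpi$. If $\Phi$ is marked twice, use \eqref{dom} to write, at each point, $dd^c\Phi=\sum_c\epsilon_c\,ie_c\wedge\bar e_c$ with $|\epsilon_c|\le1$ and $\sum_cie_c\wedge\bar e_c=R^-$. Do the same for $\Psi$.

The integrand becomes a combination of terms $\beta\wedge\overline{\beta'}\wedge\Theta'$, where $\Theta'$ is a product of semi-positive $(1,1)$-forms. The form $\beta$ is the product of the $\partial\ell_j$, $j\in S$, and of one $(1,0)$-form for each function marked by $S'$. The form $\beta'$ is described in the same way, with $S$ and $S'$ exchanged. The Cauchy--Schwarz inequality and \eqref{dom} give $|E_{S,S'}|^2\le C\,I_{S,S'}I_{S',S}$, where
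\[
I_{S,S'}:=\int R_{S'}\wedge\bigwedge_{j\in S}d\ell_j\wedge d^c\ell_j\wedge\bigwedge_{j\notin S\cup S'}(\varpi'_j+\varpi_j)\wedge\Theta .
\]
The form $d\ell\wedge d^c\ell\wedge\Xi$ has top degree on $\P^M$, so it is closed. Therefore $I_{S,S'}$ can be computed in cohomology, and \eqref{ell} gives $I_{S,S'}\le Ct^{|S|}\int R_{S'}\wedge\Pi_{S'}$. By \eqref{pattern}, $I_{S,S'}I_{S',S}\le C\eta^2$.
\end{proof}

\section{Exponential mixing of all orders}\label{proofA}

\begin{proof}[Proof of Theorem~\ref{thmA}]
We may assume that $q<\infty$. Take $\theta=1$ in the case of $\DSH$. In the case of $C^\alpha$, take $\theta<\alpha/2$ so close to $\alpha/2$ that $\kappa<h/(m/\theta+k/q)$. By Lemmas~\ref{finite} and~\ref{interp}, it is enough to bound $\Cov_{\mu_{a,b}}$.

\smallskip
\textbf{Step 1: choice of the perturbation.} Put
\[
Q:=q/\theta,\qquad\gamma:=\frac n{mQ+k},\qquad t:=D^\gamma,
\]
so that $t^{-q}=\exp\big(-nh/(m/\theta+k/q)\big)$. Let $i^-:=n-(k-s)(Q+1)\gamma$ and $i^+:=s(Q+1)\gamma$. Then
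\[
s\gamma\le i^-<i^+\le n-(k-s)\gamma,\qquad d^{i^+}=\delta^{n-i^-}=t^{Q+1}.
\]
It follows that $t^2d^{-i}\delta^{i-n}\le t^{-Q}$ for $i=i^\pm$, hence for all $i\in[i^-,i^+]$. Let $i_1,\dots,i_N$ be the integer parts of $N$ equally spaced points from $i^-$ to $i^+$. Then $\eta\le Ce^{2hn/(N-1)}t^{-Q}$. Proposition~\ref{key}, with Lemma~\ref{interp} in the H\"older case, gives
\begin{equation}\label{noisy}
|\Cov_{\widetilde\mu}|\le Ce^{2hn/(N-1)}\,t^{-q}.
\end{equation}

\smallskip
\textbf{Step 2: removing the perturbation.} Let $x_i$ be the true orbit and $x_i^A$ the perturbed one, with $A=(A_j)$ in the support of $\rho^{\otimes N}$. The measure $\widetilde\mu$ is the average over $A$ of the measures
\[
\mu^A:=D^{a-b}\omega_a^{k-s}\wedge\omega^s(x_b^A)
\]
in the variable $x_0$. They have mass at most $1$ by B\'ezout's inequality. For a small constant $c>0$, let
\[
Y:=\Big\{\sum_{i=a}^b(g^++g^-)(x_i)\le ct\Big\}.
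\]
By $(E_q)$ and Markov's inequality, $\mu_{a,b}(Y^c)\le e^{o(n)}t^{-q}$. If $c$ is small enough, Lemma~\ref{shadow} and the chain rule show that, on $Y$:
\begin{itemize}
\item $\dist(x_i^A,x_i)\le Ce^{-t/2}$ for $a\le i\le b$;
\item the densities of $\mu^A$ and $\mu_{a,b}$ with respect to $\omega^k$ differ by at most $Ce^{-t/2}$;
\item $\mu_{a,b}\le Ce^{t/8}\omega_i^k$ for $a\le i\le b$.
\end{itemize}
The second point also gives $\mu^A(Y^c)\le1-\mu^A(Y)\le\mu_{a,b}(Y^c)+Ce^{-t/2}$. As $t$ is exponentially large in $n$, we deduce for H\"older observables that
\begin{equation}\label{stable}
|\Cov_{\widetilde\mu}-\Cov_{\mu_{a,b}}|\le e^{o(n)}t^{-q}.
\end{equation}

In the case of $\DSH$, the $d\varphi^j$ are bounded in $L^2$. We first replace each $\varphi^j$ by its convolution on the unitary group at the scale $e^{-t/4}$. This changes $\varphi^j$ by $O(e^{-t/4})$ in $L^1$. By the third point, it changes $\Cov_{\mu_{a,b}}$ by at most $e^{o(n)}t^{-q}$. The new functions have norm at most $1$ in $\DSH$ and Lipschitz constant $O(e^{t/4})$. So \eqref{noisy} and \eqref{stable} hold for them.

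In both cases we conclude from \eqref{noisy} and \eqref{stable} by taking $N$ large.
\end{proof}

\section{The case of the plane}\label{plane}

Here $k=2$, $d=\delta=D$, and the sets $I^\pm$ are finite. By \S\ref{reduction}, Theorem~\ref{thmB} follows from the estimate
\begin{equation}\label{goal}
|\Cov_{\mu_{a,b}}|\le e^{o(n)}d^{-n}
\end{equation}
for smooth $\varphi^j$ with $\|\varphi^j\|_{C^2}\le1$. We put
\[
\tau_i^-:=\sum_{j=a}^ig^-(x_j),\qquad\tau_i^+:=\sum_{j=i}^bg^+(x_j),\qquad\tau:=\tau_0^-+\tau_0^+ .
\]
Then $\omega_j\le e^{C\tau_i^-}\omega_i$ for $a\le j\le i$, and $\omega_j\le e^{C\tau_i^+}\omega_i$ for $i\le j\le b$. Also $\tau_i^\pm\ge n$ for $0\le i\le n$.

The real Jacobian of $f^{-1}$ belongs to $L^{p_0}$ for some $p_0>1$. This is seen on a resolution of the graph, since small negative powers of a holomorphic function are locally integrable.

\subsection*{Distance to the indeterminacy set}
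The first lemma is a volume estimate in the spirit of \cite{FJ}.

\begin{lemma}\label{volume}
For every $\eps>0$ there is $K$ such that, for all $j\ge0$,
\[
\int\exp\Big(\frac{g^+\circ f^j}{Ke^{\eps j}}\Big)\omega^2\le K,\qquad
\int\exp\Big(\frac{g^-\circ f^j}{Kd^j}\Big)\omega^2\le K .
\]
\end{lemma}

\begin{proof}
Write $I^-=I_0\cup I_1$, where $I_0$ consists of the points with finite forward orbit. By \eqref{AS}, the union of these finite orbits is a forward invariant set, disjoint from $I^+$, near which $f$ is Lipschitz. So there is $t_0$ such that $g^+(x_j)>t_0$ implies $\dist(x_i,I_0)\ge e^{-C(j+1)}$ for all $0\le i\le j$.

The orbit of a point of $I_1$ meets $I^-$ at most $\#I^-$ times, and all the iterates of $f$ are continuous at that point. So, given $N_0$, there is $r_0>0$ such that at most $\#I^-$ of any $N_0$ consecutive points of an orbit are $r_0$-close to $I_1$.

For $t>t_0$, divide $\{g^+(x_j)>t\}$ into $2^j$ pieces according to the set $J$ of times $i\in[1,j]$ at which $x_i$ is $r_0$-close to $I_1$. Let $F$ be a non-empty piece. Then $|J|\le\#I^-(j/N_0+1)$ and $\vol(f^jF)\le Ce^{-t}$. With $\beta=1-1/p_0$, we have
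\[
\vol(f^{i-1}F)\le
\begin{cases}
C\vol(f^iF)^\beta&\text{if }i\in J,\\
C_{r_0}e^{Cj}\vol(f^iF)&\text{if }i\notin J.
\end{cases}
\]
Hence $\vol\{g^+(x_j)>t\}\le\exp\big(C'(j+1)^2-t\beta^{\#I^-(j/N_0+1)}\big)$. For $N_0$ large, this gives the first inequality.

The function $v=\sum_{i<j}d^{-i}u^+\circ f^i+d^{-j}u^-\circ f^j$ is $\omega$-psh and satisfies $v\le d^{-j}u^-\circ f^j\le0$. By (F2), $\int v\,d\mu\ge-C$, so $\sup v\ge-C$. The second inequality follows from the uniform version of Skoda's integrability theorem.
\end{proof}

\begin{lemma}\label{depth}
The measure $\sigma^-:=\sum_{j\le l}d^a\,\omega_a\wedge\omega_{n_j}$ has bounded mass and satisfies $\int\tau\,d\sigma^-\le e^{o(n)}$.
\end{lemma}

\begin{proof}
Each term of $\sigma^-$ is equal to $d^c\mu_{a,c}$ for some $c\le0$. By (F3), $\int\tau_c^-d\mu_{a,c}\le Cn$. The density $F$ of $\mu_{a,c}$ with respect to $\omega_c^2$ is at most $e^{C\tau_c^-}$. So Jensen's inequality gives, for any function $v\ge0$,
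\[
\int v\,d\mu_{a,c}\le\int\log F\,d\mu_{a,c}+\log\int e^v\omega_c^2\le Cn+\log\int e^v\omega_c^2 .
\]
By Lemma~\ref{volume}, for $c\le i\le b$ we get $\int g^+(x_i)\,d\mu_{a,c}\le e^{o(n)}$ and $\int g^-(x_i)\,d\mu_{a,c}\le Cn\,d^{i-c}$. We multiply by $d^c$ and sum over $i$. The second bound is needed only for $i\le0$.
\end{proof}

\subsection*{The Hodge index theorem}
Let $(\widehat X,\widehat\omega)$ be a smooth projective model of $\P^2$ on which the $x_i$, $a\le i\le b$, are morphisms. For smooth real $(1,1)$-forms on $\widehat X$, put $\beta\cdot\beta':=\int\beta\wedge\beta'$ and
\[
\|\beta\|_i:=\inf\{S\cdot\omega_i : S\text{ smooth and closed},\ \pm\beta\le S\}.
\]
By B\'ezout's inequality at time $i$,
\[
|\beta\cdot\beta'|\le\|\beta\|_i\|\beta'\|_i,\qquad\|\beta\|_j\le d^{|i-j|}\|\beta\|_i .
\]
Let $S^-:=d^a\omega_a$ and $S^+:=d^{-b}\omega_b$. Then $S^-\cdot S^+=1$, $S^\pm\cdot S^\pm=d^{-2b}$ and $\|S^\pm\|_i=d^{\mp i}$. Put
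\[
B(\beta,\beta'):=\beta\cdot\beta'-(\beta\cdot S^+)(S^-\cdot\beta'),\qquad\beta^-:=\Phi S^-,\qquad\beta^+:=d^n\Psi S^+ .
\]
We have $|B(\beta,\beta')|\le2\|\beta\|_i\|\beta'\|_i$ for each $i$. Moreover $\|\beta^-\|_0\le1$, $\|\beta^+\|_n\le1$ and
\begin{equation}\label{Bcov}
B(\beta^-,\beta^+)=d^n\Cov_{\mu_{a,b}} .
\end{equation}

For closed forms, the next lemma is the spectral gap argument of \cite{DF,BFJ}. The index theorem for $dd^c$-closed forms which it uses is classical \cite{Bu,La}.

\begin{lemma}\label{hodge}
If $dd^cZ=dd^cZ'=0$ and $0\le i\le j\le n$, then $|B(Z,Z')|\le C\|Z\|_i\|Z'\|_j$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
By Hodge theory, $Z=Z_h+\db\gamma+\partial\bar\gamma$, where $Z_h$ is closed and $\gamma$ is a $(1,0)$-form. The Stokes formula gives $Z\cdot Z=Z_h\cdot Z_h-2\int\partial\gamma\wedge\overline{\partial\gamma}\le Z_h\cdot Z_h$. By the Hodge index theorem, the pairing is therefore negative semi-definite on the $dd^c$-closed forms orthogonal to $S^+$ and $S^-$. Let $Z_\perp$ denote the projection of $Z$ on that space.

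Assume that $\|Z\|_i,\|Z'\|_j\le1$. Put $\epsilon=d^{-2b}\le d^{-2n}$, $z_\pm=Z\cdot S^\pm$ and $z'_\pm=Z'\cdot S^\pm$. Then $|z_\pm|\le d^{\mp i}$, $|z'_\pm|\le d^{\mp j}$ and
\begin{align*}
Z\cdot Z'&=Z_\perp\cdot Z'_\perp+\frac{z_+z'_-+z_-z'_+-\epsilon(z_+z'_++z_-z'_-)}{1-\epsilon^2}\\
&=Z_\perp\cdot Z'_\perp+z_+z'_-+z_-z'_++O(1).
\end{align*}
The same identity for the pairs $(Z,Z)$ and $(Z',Z')$ shows that $Z_\perp\cdot Z_\perp$ and $Z'_\perp\cdot Z'_\perp$ are bounded. Hence so is $Z_\perp\cdot Z'_\perp$, by Cauchy--Schwarz. Finally $|z_-z'_+|\le d^{i-j}\le1$.
\end{proof}

\subsection*{Decomposition of $\beta^-$}
We now split $\beta^-$ into pieces that are almost $dd^c$-closed, the $i$-th of which is small at time $i$.

\begin{proposition}\label{decomp}
There is a constant $K$ such that, for every fixed $L\ge C_0$, we can find smooth real $(1,1)$-forms $Z_i,\gamma_i,U_i$ on $\widehat X$, $0\le i\le n$, with
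\[
\beta^-=\sum_{i\le j}(Z_i+\gamma_i)+U_j\qquad(0\le j\le n)
\]
and with the following properties.
\begin{enumerate}
\item $Z_i$ is within $\|\cdot\|_i$-distance $d^{-n}$ of a $dd^c$-closed form.
\item $\|Z_i\|_i+\|U_i\|_i\le e^{o(n)}$.
\item $\pm Z_i\le e^{K\tau_i^-}\omega_i$.
\item $|\gamma_i\cdot\beta|\le C$ whenever $\pm\beta\le e^{L\tau_i^+}\omega_i$.
\end{enumerate}
The constants in $(2)$ and $(4)$ may depend on $L$.
\end{proposition}

\begin{proof}
Let $G(x,y)$ be a Green function of $\P^2$, so that $dd^c_xG\wedge\omega=\delta_y-\omega^2$. We can take it to be an increasing function of $\dist(x,y)$, comparable to $-\dist^{-2}$. For $r$ small, let $G_r$ be a regularized maximum of $G$ and a constant, equal to $G$ for $\dist\ge r$ and constant for $\dist\le r/2$. Then $\omega^2+dd^cG_r\wedge\omega$ is a symmetric Markov kernel. It is smooth, supported in $\{\dist\le r\}$, and has density at most $Cr^{-4}$. We refer to its action on measures as smoothing at the scale $r$.

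\smallskip
\textbf{Step 1: construction.} The measure $\nu:=dd^c\beta^-$ has integral zero, and $|\nu|\le C\sigma^-$. Let $X^0\subset\widehat X$ be a Zariski open set on which all the $x_i$ are open embeddings avoiding $I^\pm$. Let $t$ run over the powers of $2$, and let $(\theta_t)$ be a smooth partition of unity on $X^0$ subordinate to the sets $\{t/4<\tau<t\}$. Let $w_t$ be the mass of $\theta_t|\nu|$. By Lemma~\ref{depth},
\begin{equation}\label{wt}
\sum_tw_t\le C,\qquad\sum_tt\,w_t\le e^{o(n)},\qquad\sum_tw_t^{1/2}\le e^{o(n)},
\end{equation}
the last bound following from the second by Cauchy--Schwarz.

Let $\chi_0,\dots,\chi_n$ be smooth functions with values in $[0,1]$ and compact support in $X^0$, to be chosen. Put $r_t:=e^{-Lt}$ and $\xi_{0,t}:=\chi_0\theta_t\nu$. Only finitely many $\xi_{0,t}$ are non-zero. Inductively, let $\nu_{i,t}$ be the smoothing of $\xi_{i,t}$ at time $i$ and at the scale $r_t$, and put $\xi_{i+1,t}:=\chi_{i+1}\nu_{i,t}$. All these measures are smooth on $\widehat X$ and have total variation at most $w_t$. Thanks to the cut-offs, $\xi_{i,t}$ is also smooth on $\P^2$ at time $i$. Taking potentials at time $i$, we define
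\[
V_i:=\sum_t(G\xi_{i,t})\,\omega_i,\qquad U_i:=\sum_t(G_{r_t}\xi_{i,t})\,\omega_i,
\]
and
\[
\gamma_i:=V_i-U_i,\qquad Z_0:=\beta^--V_0,\qquad Z_i:=U_{i-1}-V_i .
\]
The decomposition holds by construction.

Put $\xi_i=\sum_t\xi_{i,t}$ and $\nu_i=\sum_t\nu_{i,t}$. Then $dd^cV_i=\xi_i-\xi_i(\widehat X)\omega_i^2$ and $dd^cU_i=\nu_i-\xi_i(\widehat X)\omega_i^2$. Choose $\chi_0,\chi_1,\dots$ successively, each equal to $1$ outside a set of very small volume. This makes the numbers $\xi_i(\widehat X)$, and the norms of the $dd^cZ_i$ in $L^3(\widehat X)$, as small as we wish. The Laplace equation $dd^c(e_i\widehat\omega)=dd^cZ_i$ then has a smooth solution $e_i$ which is uniformly as small as we wish. This gives (1). The estimates below do not depend on the cut-offs.

Let $F_{i,t}$ be the density of $|\xi_{i,t}|$ at time $i$, and let $v_{i,t}:=\int\dist(\cdot,y)^{-2}F_{i,t}(y)\,\omega^2(y)$. Both $\pm V_i$ and $\pm U_i$ are bounded by $C\sum_tv_{i,t}\,\omega_i$.

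\smallskip
\textbf{Step 2: proof of (2).} Write $F=F_{i,t}$. For $i=0$, we have $F\le e^{Ct}$ because $\tau_0^-\le t$ on its support. For $i\ge1$, $F$ is at most $Cr_t^{-4}$ times the Jacobian of $f^{-1}$. In both cases $\|F\|_{L^{p_0}}\le e^{Ct}$. Separating the set $\{F\le e^{C't}\}$ from its complement, with $C'$ large, we get
\[
\int F\log^+F\le C(t\,w_t+e^{-t}).
\]
Put $r(y):=\min(e^{-t},1/F(y))$. The points $y$ with $\dist(x,y)<r(y)$ contribute to $v_{i,t}(x)$ at most $\int_{\dist<e^{-t}}\dist^{-3}\le Ce^{-t}$.

For the other points, let $S_{y,r}$ be the pull-back of $\omega$ by the dilation of ratio $1/r$ in the unitary affine chart centered at $y$. It is a smooth positive closed form of mass $1$, and $r^{-2}\omega\le CS_{y,r}$ on the ball of center $y$ and radius $r$. So, on $\{\dist(\cdot,y)\ge r(y)\}$, the form $\dist(\cdot,y)^{-2}\omega$ is at most $C\sum S_{y,2^{-c}}$, where the sum is over the integers $c\ge0$ with $2^{-c}\ge r(y)$. We integrate in $y$. Thus $v_{i,t}\,\omega$ is bounded by a smooth closed form of mass at most
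\[
Ce^{-t}+C\int(t+\log^+F)F\le C(t\,w_t+e^{-t}).
\]
By \eqref{wt}, $\|V_i\|_i+\|U_i\|_i\le e^{o(n)}$. This gives (2), since $\|U_{i-1}\|_i\le d\|U_{i-1}\|_{i-1}$.

\smallskip
\textbf{Step 3: proof of (3).} The constants in this step do not depend on $L$. We claim that $F_{i,t}\le e^{K_0\tau_i^-}$ for a large constant $K_0$. This is clear for $i=0$. Assume it for $i$, and take a point $x$ at time $i$, with $T:=\tau_i^-(x)$. By Lemma~\ref{shadow}, $\tau_i^-\le T+\frac12$ on the ball of center $x$ and radius $e^{-C_0T}$.

If $r_t\le e^{-C_0T}$, the density of $|\nu_{i,t}|$ at $x$ is thus at most $e^{K_0(T+1/2)}$. Otherwise it is at most $Cr_t^{-4}w_t\le Ce^{4C_0T}$, which satisfies the same bound. Passing to time $i+1$ multiplies the density by at most $e^{Cg^-(x_{i+1})}$. Since $g^-\ge1$, the claim follows if $K_0\ge2C$.

Now split the integral defining $v_{i,t}(x)$ at the radius $r=\min(1,w_t)^{1/4}e^{-C_0T}$. We get
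\[
v_{i,t}(x)\le Cr^2e^{K_0(T+1)}+r^{-2}w_t\le w_t^{1/2}e^{CT}.
\]
By \eqref{wt} and $T\ge n$, both $\pm U_i$ and $\pm V_i$ are at most $e^{C\tau_i^-}\omega_i$. As $\omega_{i-1}\le e^{C\tau_i^-}\omega_i$ and $\pm\beta^-\le e^{C\tau_0^-}\omega_0$, we obtain (3).

\smallskip
\textbf{Step 4: proof of (4).} We have $\tau_0^+\le t$ on $\supp\xi_{0,t}$. Suppose that $\tau_i^+\le t$ on $\supp\xi_{i,t}$. By Lemma~\ref{shadow}, $\tau_i^+\le t+\frac12$ on the $r_t$-neighborhood of this support at time $i$. Since $\tau_{i+1}^+\le\tau_i^+-1$, the hypothesis passes to $i+1$. The function $(G-G_{r_t})\xi_{i,t}$ is supported in that neighborhood, and its $L^1$ norm is at most $Cr_t^2w_t$. Hence
\[
|\gamma_i\cdot\beta|\le C\sum_tr_t^2\,w_t\,e^{L(t+1)}\le C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
We can apply Proposition~\ref{decomp} to $f^{-1}$, with the origin of time at $n$; its proof does not use the equality $b=-a$. This gives
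\[
\beta^+=\sum_{j\ge i}(Z'_j+\gamma'_j)+U'_i\qquad(0\le i\le n),
\]
with the same four properties, $\tau^+$ and $\tau^-$ being exchanged. In both decompositions we take $L$ large compared with $K$. Then
\begin{align*}
B(\beta^-,\beta^+)={}&\sum_{i\le j}B(Z_i,Z'_j)+\sum_iB(Z_i,U'_i)+B(U_n,\beta^+)\\
&+\sum_iB(\gamma_i,\beta^+)+\sum_{i\le j}B(Z_i,\gamma'_j).
\end{align*}
Each $B(Z_i,Z'_j)$ is bounded by $e^{o(n)}$, by Lemma~\ref{hodge} and properties (1) and (2). The other terms of the first line pair two forms at the same time, so they are bounded by $e^{o(n)}$ by (2).

Next, $B(\gamma_i,\beta^+)=\gamma_i\cdot\beta$ with $\beta=\beta^+-(S^-\cdot\beta^+)S^+$, and $\pm\beta\le2\omega_b\le e^{L\tau_i^+}\omega_i$. Likewise $B(Z_i,\gamma'_j)=\beta\cdot\gamma_j'$ with $\beta=Z_i-(Z_i\cdot S^+)S^-$, and (2) and (3) give $\pm\beta\le e^{L\tau_j^-}\omega_j$. By (4), all these terms are bounded.

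There are $O(n^2)$ terms, so $|B(\beta^-,\beta^+)|\le e^{o(n)}$. By \eqref{Bcov}, this is \eqref{goal}.
\end{proof}

\section{Optimality}\label{examples}

\begin{proof}[Proof of Proposition~\ref{optimal}]
(1) Let $\psi$ be a smooth function with variance $V>0$ for $\mu$. The functions $d^{-n}\psi\circ f^n$ and $\delta^{-n}\psi\circ f^{-n}$ are bounded in $\DSH$. At time $n$, the pair $(d^{-n}\psi\circ f^n,\psi)$ has correlation $d^{-n}V$, and the pair $(\psi,\delta^{-n}\psi\circ f^{-n})$ has correlation $\delta^{-n}V$.

\smallskip
(2) \textbf{The maps.} Let $\Delta_r:=\{|z-2|<r\}$. Take $N$ points $c_j\in\Delta_{1/2}$ whose mutual distances are at least an absolute constant times $N^{-1/2}$. For a small absolute constant $c>0$, put $\varrho=cN^{-1/2}$ and
\[
H(z):=cz^2+\sum_{j=1}^N\Big(\frac\varrho{z-c_j}\Big)^3 .
\]
This rational map has degree $d=3N+2$, and $H(c_j+\varrho\zeta)=\zeta^{-3}+O(c)$ for $|\zeta|\le4$. So $H$ has $3N$ inverse branches $\phi_j$ on $\Delta_{3/2}$ with disjoint images $D_j\Subset\Delta_1$, on which $|H'|\le C\sqrt d$. Here and below $C$ is absolute.

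For small $\eps\ne0$, let $f(z,w):=(H(z)+\eps w,z)$. This map is birational of degree $d$. We have $I^+=\{[0:1:0]\}$ and $I^-=\{[1:0:0]\}$, and these points are attracting fixed points of $f^{-1}$ and $f$ respectively. So $f$ is a generic birational map. Let $T^\pm$ be its Green currents.

\smallskip
\textbf{A lower bound for $\mu$.} For $r_1>4$ large and independent of $\eps$, the set $\{|w|>\max(|z|,r_1)\}$ lies in the basin of $I^+$ for $f^{-1}$, on which $T^-$ vanishes. So $T^-$ is a horizontal current in the bidisc $\mathbb B:=\Delta_1\times\{|w|<r_1+1\}$, and its vertical slices have mass $1$. See \cite{DS06b} for horizontal currents.

For $\eps=0$, the image of $f$ is a curve which avoids $I^+$. So the complement of a fixed small neighborhood of $I^+$ is forward invariant for all small $\eps$. On that complement, the series $\sum d^{-i}u^+\circ f^i$ converges uniformly in the point and in $\eps$. Thus $T^+=dd^cG_\eps$ on $\mathbb B$, where $G_\eps$ is continuous and converges uniformly, as $\eps\to0$, to a potential $G_0(z)$ of the equilibrium measure $\mu_H$ of $H$.

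The measure $\mu_H$ has no atoms and charges $\Delta_1$, which contains repelling fixed points. So we can choose smooth functions $\chi(z),\chi'(z)\ge0$, with disjoint compact supports in $\Delta_1$ and positive $\mu_H$-integrals. For a horizontal positive closed current $S$ in $\mathbb B$ with slices of mass $1$,
\[
\int\chi\,T^+\wedge S=\int G_\eps\,dd^c\chi\wedge S=\int\chi\,d\mu_H+O\big(\|G_\eps-G_0\|_\infty\big).
\]
Fix $\eps$ so small that this is at least some $c_0>0$ for all such $S$, and likewise for $\chi'$.

Let $\mathbb B_j:=\{(\phi_j(z'-\eps w),w):(z',w)\in\mathbb B\}$. For $\eps$ small, these sets are disjoint and relatively compact in $D_j\times\C$. If $S$ is as above, then $f_*(S|_{\mathbb B_j})$ is again horizontal and closed in $\mathbb B$. Its slices have mass $1$, because they correspond to the intersections of $S$ with the vertical graphs $z=\phi_j(z'-\eps w)$.

Let $E_n$ be the set of points $x$ with $x_i\in\bigcup_j\mathbb B_j$ for $0\le i<n$. Since $f_*T^-=dT^-$, the restriction of $d^nT^-$ to $f^n(E_n)$ is a sum of $(3N)^n$ such currents. Writing $x_n=(z_n,w_n)$, we get
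\[
\int_{E_n}\chi(z_n)\,d\mu\ge c_0(3N/d)^n\ge c_02^{-n}.
\]

\smallskip
\textbf{The observables.} Let $\vartheta$ be a smooth function with values in $[0,1]$, equal to $1$ on $\bigcup\mathbb B_j$, with compact support in $\bigcup D_j\times\C$. Put $\varphi_n:=\chi(z_n)\prod_{i<n}\vartheta(x_i)$. Since $\|Df\|\le C\sqrt d$ on $\supp\vartheta$, we have $\|\varphi_n\|_{C^2}\le C_fn^2(C\sqrt d)^{2n}$. Hence $\|\varphi_n\|_{C^\alpha}\le C_fn^2(C\sqrt d)^{\alpha n}$.

Let $\psi$ be a smooth function with values in $[0,1]$, equal to $1$ on $\mathbb B\cap\supp\chi$ and to $0$ on $\mathbb B\cap\supp\chi'$. Then $\mu(\psi)<1$, and $\psi\circ f^n=1$ where $\varphi_n\ne0$. So
\[
\mu(\varphi_n\,\psi\circ f^n)-\mu(\varphi_n)\mu(\psi)=(1-\mu(\psi))\,\mu(\varphi_n)\ge(1-\mu(\psi))\,c_02^{-n}.
\]
Any mixing exponent for $C^\alpha$ therefore satisfies $\kappa\le\alpha\log(C\sqrt d)+\log2$.
\end{proof}

\end{document}
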